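# LexBFS and BFS end vertices of chordal graphs in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one can decide in $O(n^2m)$ time whether a given vertex of a chordal graph can be the last vertex of a lexicographic breadth-first search (LBFS), and likewise for breadth-first search (BFS). This proves a conjecture of Cao, Rong, Wang and Wang. We also settle the more general partial search order problem on chordal graphs for four searches. It is polynomial for LBFS and for lexicographic depth-first search (LDFS), and NP-complete for BFS and for maximal neighborhood search (MNS).

## 1. Introduction

Graphs are finite, simple and connected, with $n\ge2$ vertices and $m$ edges. A graph is *chordal* if it has no chordless cycle of length at least four.

The *end-vertex problem* for a graph search asks whether some run of the search on $G$ ends in a given vertex $t$. The *partial search order problem* (PSOP) of Scheffler [15] is more general. Its input is $G$ and a set $\mathcal P$ of $k$ ordered pairs of distinct vertices, generating a partial order. It asks for a run that *respects* $\mathcal P$, meaning that it visits $u$ before $v$ for every $(u,v)\in\mathcal P$.

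### Previous results

Rose, Tarjan and Lueker [14] introduced LBFS to recognize chordal graphs, on which its last vertex is always simplicial. Corneil, Köhler and Lanlignel [7] posed the end-vertex problem in 2010. They showed that for LBFS it is polynomial on interval graphs and NP-complete on weakly chordal graphs. Charbit, Habib and Mamcarz [6] proved NP-completeness for BFS and gave polynomial algorithms for BFS and LBFS on split graphs.

On chordal graphs the problem is NP-complete for depth-first search (DFS) [6]. It is polynomial for MNS [2], and for LDFS and maximum cardinality search (MCS) [5]. Cao, Rong, Wang and Wang [5] left BFS and LBFS open and conjectured that both are polynomial.

For the PSOP, Scheffler [15] gave polynomial algorithms for BFS and LBFS on split graphs. Rong, Yang and Li [13] gave one for MCS on chordal graphs. Recently Krowiorz and Scheffler [10] solved a special case for LBFS, LDFS and MNS on chordal graphs, in which the Hasse diagram of the partial order is a rooted spanning tree of $G$. To our knowledge, all cases below were open.

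### New results

**Theorem 1.** On chordal graphs, the end-vertex problems of LBFS and BFS can be solved in $O(n^2m)$ time.

**Theorem 2.** On chordal graphs, the PSOP can be solved in $O(knm+n^3)$ time for LBFS and in $O(n^5)$ time for LDFS.

**Theorem 3.** The PSOP is NP-complete for MNS on chordal graphs of clique number 3, and for BFS on chordal graphs of clique number 5.

This completes the classification of both problems on chordal graphs for the six standard searches.

| Search | End vertex | PSOP |
|---|---|---|
| LBFS | **P (new)** | **P (new)** |
| BFS | **P (new)** | **NP-complete (new)** |
| LDFS | P [5] | **P (new)** |
| MNS | P [2] | **NP-complete (new)** |
| MCS | P [5] | P [13] |
| DFS | NP-complete [6] | NP-complete [6] |

### Method

We start from an idea of Beisegel, Köhler, Scheffler and Strehler [1], who build on Berry, Krueger and Simonet [3]. On a chordal graph, LBFS and LDFS make independent choices in different components of the unvisited graph, so they produce the same last-in trees. An LDFS ordering can then be recovered from its tree and a tie-breaking rule. In [1] this is used to run LDFS in linear time.

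We use the idea to search for a tree instead of an ordering. The obstacle is that LBFS interleaves the branches of the tree, so a requirement "$u$ before $v$" appears to couple distant choices. Lemma 8 removes this obstacle. It turns each requirement into an equivalent one that, apart from tie-breaking, can be checked at a single node of the tree. Dynamic programming then applies. Our recursion over cliques resembles the clique-picking of Wienöbst, Bannach and Liśkiewicz [16]. BFS needs a separate localization argument.

## 2. Preliminaries

For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. A *connected set* is a nonempty set inducing a connected subgraph. Two disjoint sets *touch* if an edge joins them.

Given an ordering $<$ of $V$, we write $\min X$ and $\max X$ for the first and last vertices of $X$. We write $X<Y$ if every vertex of $X$ precedes every vertex of $Y$.

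During a search, the *label* of an unvisited vertex is the set of its visited neighbors. LBFS, LDFS and MNS [8, 14] repeatedly visit any unvisited vertex whose label is not beaten by that of another unvisited vertex. For $A\ne B$, label $A$ *beats* label $B$ if

- LBFS: $\min(A\triangle B)\in A$;
- LDFS: $\max(A\triangle B)\in A$;
- MNS: $A\supsetneq B$.

For LBFS and LDFS this is a strict total order on labels, in which a set beats its proper subsets.

An ordering is *perfect* if the earlier neighbors of every vertex form a clique. Until Section 7, $G$ is chordal. The next three lemmas are standard.

**Lemma 1.** If $D$ is connected and $N(D)$ is a clique, then some vertex of $D$ is adjacent to all of $N(D)$.

*Proof.* Choose $v\in D$ with the most neighbors in $N(D)$, and suppose it misses $s\in N(D)$. Let $v=p_0,\dots,p_h$ be a shortest path in $D$ to a neighbor of $s$. For a neighbor $s'\in N(D)$ of $v$, let $i$ be largest with $s'p_i\in E$. If $i<h$, then $s',p_i,\dots,p_h,s$ is a chordless cycle. So $p_h$ is adjacent to $s$ and to every such $s'$, contradicting the choice of $v$. ∎

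**Lemma 2.** Let $<$ be perfect, let $X$ be connected, and let $x=\min X$. If $w<x$ and $w\in N(X)$, then $wx\in E$.

*Proof.* Take a shortest $w$–$x$ path in $G[X\cup\{w\}]$. If it has inner vertices, its latest vertex is an inner one. That vertex has two nonadjacent earlier neighbors, which is impossible. ∎

The following is the greedy test for AND/OR precedence constraints; see [11].

**Lemma 3.** Let $H$ be a finite set, and let $X_i\subseteq W_i\subseteq H$ with each $W_i$ nonempty. In time $O(|H|+\sum_i|W_i|)$ one can find an ordering of $H$ with $\min W_i\in X_i$ for all $i$, or decide that none exists. The same holds with $\max$ in place of $\min$.

*Proof.* Let $H'$ be the set of elements not yet placed. Call $v\in H'$ *blocked* if $v\in W_i\setminus X_i$ for some $W_i\subseteq H'$. Repeatedly place an unblocked element next. If this exhausts $H$, all conditions hold.

Otherwise every element of some nonempty $H'$ is blocked. Then, in any ordering of $H$, the first element of $H'$ violates a condition.

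Keeping a count of blocking sets for each element gives the time bound. For $\max$, reverse the ordering. ∎

## 3. Plans

A *piece* is either $V$ or a component of $G-K$ for some maximal clique $K$. For every piece $D$, the set $N(D)$ is a clique, possibly empty.

A *cap* of a piece $D$ is a maximal clique $K$ of $G$ with
$$N(D)\subseteq K\subseteq D\cup N(D).$$
The *head* of $(D,K)$ is $K\cap D$, which is nonempty by Lemma 1. The *children* of $(D,K)$ are the components of $G[D\setminus K]$. They are components of $G-K$, so they are smaller pieces.

We use these standard facts [4]. A chordal graph has at most $n$ maximal cliques, of total size $O(m)$, and they can be listed in linear time. They are the nodes of a *clique tree*, in which the cliques containing any given vertex form a subtree.

**Lemma 4.** There are fewer than $2n$ pieces.

*Proof.* Let $D$ be a component of $G-K$. The maximal cliques meeting $D$ form a subtree of the clique tree that avoids $K$. Let $K'$ be its node nearest to $K$, and let $K''$ be the next node towards $K$.

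Each vertex of $N(D)$ lies in $K$ and in some clique of the subtree, so $N(D)\subseteq K'\cap K''$. Equality holds because $K'\subseteq D\cup N(D)$ and $K''\cap D=\emptyset$. Thus $D$ is the component of $G-(K'\cap K'')$ containing $K'\setminus K''$. So $D$ is determined by a directed edge of the clique tree. ∎

A *plan for a piece $D$* consists of a cap $K$, an ordering of the head $K\cap D$, and, recursively, a plan for each child of $(D,K)$. A *plan* is a plan for $V$.

The pieces and pairs $(D,K)$ occurring in a plan are called *used*. They form a rooted tree, and their heads partition $V$. An ordering of $V$ *follows* the plan if its restriction to each used piece starts with the head of that piece, in the prescribed order. (A plan encodes the last-in tree of [1], cut into paths.)

Suppose $<$ follows a plan. We record three facts.

**(P1)** If $(D,K)$ is used, then $N(D)$ lies in the union of the heads of the proper ancestors of $D$. Hence $N(D)<D$ and $K<D\setminus K$.

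This follows by induction, since a child $B$ of $(D,K)$ has $N(B)\subseteq K=N(D)\cup(K\cap D)$.

**(P2)** If $v$ is in the head of a used pair $(D,K)$, then all earlier neighbors of $v$ lie in $K$. In particular, $<$ is perfect.

Indeed, these neighbors lie in $N(D)$ or are earlier vertices of $D$.

**(P3)** For every connected set $W$, exactly one used pair $(D,K)$ has $W\subseteq D$ and $W\cap K\neq\emptyset$. We call it the *home* of $W$. The vertex $\min W$ is the first vertex of $W\cap K$ in its head order.

Indeed, a connected set $W\subseteq D$ lies in a child of $(D,K)$ exactly when it avoids $K$. So the home is the smallest used piece containing $W$. In particular, $W$ is itself a used piece exactly when its home has $D=W$.

For the rest of this section, $\mathcal A$ is LBFS or LDFS.

**Lemma 5.** Every $\mathcal A$-ordering follows a plan, and is therefore perfect.

*Proof.* Let $D$ be a piece with $N(D)<D$; initially $D=V$. List its vertices as $v_1<v_2<\cdots$. Take the largest $i\geq0$ such that $K=N(D)\cup\{v_1,\dots,v_i\}$ is a clique.

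Suppose some $w\in D\setminus K$ is adjacent to all of $K$. When $v_{i+1}$ is chosen, $w$ has label $K$, and the label of $v_{i+1}$ is a subset of $K$. That label is not beaten, so it equals $K$. This contradicts the choice of $i$.

Hence no such $w$ exists, and $i\ge1$ by Lemma 1. A vertex extending the clique $K$ would be adjacent to $v_1$ and so would lie in $D\setminus K$. Therefore $K$ is a maximal clique, and so a cap of $D$. Each child $B$ satisfies $N(B)\subseteq K<B$, and we recurse. ∎

Disjoint connected sets $X,Y$ are *twins* if $N(X)=N(Y)$.

**Lemma 6.** Let $<$ follow a plan, and let $X,Y$ be twins. If $X$ is not a used piece, then $\min X<\min Y$.

*Proof.* Put $R=N(X)=N(Y)$, and let $(D,K)$ be the home of $X$. Since $D$ is connected and $D\supsetneq X$, it contains some $r\in R$.

The clique $K$ meets $X$, so $K\subseteq X\cup R$. Thus $Y$ avoids $K$, and hence avoids $N(D)$. The connected set $Y\cup\{r\}$ meets $D$ and avoids $N(D)$, so it lies in $D$. Therefore $Y\subseteq D\setminus K$, whereas $X$ meets the head. ∎

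**Lemma 7.** Fix a plan and a set $\mathcal T$ of ordered pairs of twins, viewed as the arcs of a digraph. The following are equivalent.

1. Some $\mathcal A$-ordering follows the plan and has $\min X<\min Y$ for all $(X,Y)\in\mathcal T$.
2. $\mathcal T$ is acyclic, and $Y$ is a used piece for every $(X,Y)\in\mathcal T$.

*Proof.* Assume 1. Then $\mathcal T$ is acyclic. Each $Y$ is used by Lemma 6, with the roles of $X$ and $Y$ exchanged.

Assume 2. Rank the used pieces so that $X$ comes before $Y$ whenever both are used and $(X,Y)\in\mathcal T$.

Call an unvisited vertex $v$ in the head of $D$ *ready* if its predecessors in that head, and the heads of all proper ancestors of $D$, have been visited. Repeatedly visit a ready vertex whose label is best among the ready vertices. Break ties in favor of the piece that comes first in the ranking.

Consider a ready vertex $v$ in the head of $(D,K)$. The visited part of $D\cup N(D)$ consists of $N(D)$ and the head vertices before $v$. This set lies in $K$, so it is the label of $v$. It contains the label of every unvisited vertex of $D$.

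Every unvisited vertex $w$ lies in a used piece whose head has a ready vertex: take the largest used piece containing $w$ whose head is unfinished. So the best ready label is a best label overall. The procedure therefore produces an $\mathcal A$-ordering, and this ordering follows the plan.

Now let $(X,Y)\in\mathcal T$. If $X$ is not used, Lemma 6 gives $\min X<\min Y$. Otherwise let $(D,K)$ be the lowest common ancestor of $X$ and $Y$. It has distinct children $B\supseteq X$ and $C\supseteq Y$. Every vertex of $R=N(X)=N(Y)$ has neighbors in both $B$ and $C$, so $R\subseteq K$. As $B$ and $C$ are connected, $X=B$ and $Y=C$.

The first vertices of $X$ and $Y$ thus become ready at the same time, and each has label $R$ until it is visited. The tie-breaking rule takes the one in $X$ first. ∎

**The dynamic program.** Suppose that for each piece $D$ and cap $K$, some head orders are declared *admissible*, by a rule that does not depend on the rest of the plan. Call a plan admissible if all its head orders are. A piece $D$ has an admissible plan if and only if it has a cap $K$ such that

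- $(D,K)$ has an admissible head order, and
- every child of $(D,K)$ has an admissible plan.

We evaluate this recursion in order of increasing $|D|$. By Lemma 4 there are $O(n^2)$ pairs $(D,K)$. Listing the pieces, caps and children and evaluating the recursion takes $O(n^3)$ time, plus one search for an admissible head order per pair.

## 4. LBFS

For disjoint connected sets $X,Y$ that do not touch, define
$$X'=X\cup\bigl(N(X)\setminus N(Y)\bigr),\qquad Y'=Y\cup\bigl(N(Y)\setminus N(X)\bigr).$$
These sets are again disjoint and connected. They depend only on the graph, not on any ordering.

**Lemma 8.** In every LBFS ordering of $G$,
$$\min X<\min Y\iff\min X'<\min Y'.$$

*Proof.* By symmetry it suffices to prove the forward implication. Let $x=\min X<y=\min Y$, and let $U$ be the set of vertices before $x$. Then $U$ avoids $X\cup Y$.

The ordering is perfect by Lemma 5. By Lemma 2, when $x$ is chosen the labels of $x$ and $y$ are $N(X)\cap U$ and $N(Y)\cap U$. Their symmetric difference is exactly $(X'\cup Y')\cap U$.

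If this set is empty, then $\min(X'\cup Y')=x\in X'$. Otherwise the label of $x$ beats that of $y$. The first vertex of the symmetric difference, which is $\min(X'\cup Y')$, then lies in $N(X)\setminus N(Y)\subseteq X'$. ∎

For each $(u,v)\in\mathcal P$, start from $(X,Y)=(\{u\},\{v\})$. Replace $(X,Y)$ by $(X',Y')$ until the sets touch or stop changing. This takes at most $n$ rounds. If the sets stop changing without touching, then $N(X)=N(Y)$, so they are twins.

Let $\mathcal C$ be the set of resulting touching pairs and $\mathcal T$ the set of resulting twin pairs. By Lemma 8, an LBFS ordering respects $\mathcal P$ if and only if
$$\min X<\min Y\quad\text{for all }(X,Y)\in\mathcal C\cup\mathcal T. \tag{1}$$

Declare a head order of $(D,K)$ admissible if both conditions below hold.

**(B1)** For every $(X,Y)\in\mathcal C$ such that $W=X\cup Y$ lies in $D$ and meets $K$, the first vertex of $W\cap K$ belongs to $X$.

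**(B2)** There is no $(X,Y)\in\mathcal T$ with $Y\subsetneq D$ and $Y\cap K\ne\emptyset$.

**Proposition 9.** Some LBFS ordering respects $\mathcal P$ if and only if $\mathcal T$ is acyclic and there is an admissible plan.

*Proof.* Fix a plan. For $(X,Y)\in\mathcal C$ the set $X\cup Y$ is connected. So by (P3), an ordering that follows the plan satisfies (1) on $\mathcal C$ exactly when (B1) holds at all used pairs. Also by (P3), condition (B2) holds at all used pairs exactly when $Y$ is used for every $(X,Y)\in\mathcal T$.

An LBFS ordering satisfying (1) follows a plan by Lemma 5. By these observations and Lemma 7, that plan is admissible and $\mathcal T$ is acyclic.

Conversely, suppose $\mathcal T$ is acyclic and a plan is admissible. Lemma 7 gives an LBFS ordering that follows the plan and satisfies (1) on $\mathcal T$. By (B1) it satisfies (1) on $\mathcal C$ as well. ∎

**Running time.** Computing $\mathcal C$ and $\mathcal T$ takes $O(knm)$ time. We store sets as incidence vectors, identify equal sets by radix sort, and test $\mathcal T$ for cycles.

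Since $N(D)\subseteq K$, a connected set $W$ lies in $D$ and meets $K$ exactly when $\emptyset\ne W\cap K\subseteq D$. This can be tested in $O(|K|)$ time. Hence (B2) can be checked, and (B1) solved by Lemma 3, in $O((k+1)|K|)$ time per pair $(D,K)$.

There are $O(n)$ pieces and $\sum_K|K|=O(m)$, so the total time is $O(knm+n^3)$. The procedure of Lemma 7 constructs the ordering within the same bound.

This proves Theorem 2 for LBFS. Taking $\mathcal P=\{(u,t):u\ne t\}$ proves Theorem 1 for LBFS.

## 5. BFS end vertices

BFS uses a queue. When it scans a vertex, it appends the undiscovered neighbors of that vertex in any order.

Fix the start vertex $s$, and let $L_0,\dots,L_d$ be the distance layers. BFS visits the layers in order. The *parent* $f(v)$ of $v\in L_i$, for $i\geq1$, is its first neighbor in $L_{i-1}$. We have
$$f(v)<f(w)\ \Longrightarrow\ v<w, \tag{2}$$
and vertices with the same parent can be ordered freely.

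The target $t$ must lie in $L_d$, so assume that it does. For $u\in L_d$, let $A_i(u)$ be the set of vertices of $L_i$ on shortest $s$–$u$ paths. Then $A_{i-1}(u)=N(A_i(u))\cap L_{i-1}$.

In a given BFS ordering, put $a_i(u)=\min A_i(u)$. By (2), $f$ is nondecreasing, so $a_{i-1}(u)=f(a_i(u))$. Applying (2) repeatedly gives, for $u,u'\in L_d$,
$$a_i(u)<a_i(u')\text{ for some }i\ \Longrightarrow\ u<u'. \tag{3}$$

Write $Q_i=A_i(t)$. For $1\le i\le d$, say that $x\in Q_{i-1}$ *serves* $u$ if $x$ has a neighbor in $A_i(u)\setminus Q_i$.

**Lemma 10.** Some BFS from $s$ ends in $t$ if and only if there is a shortest path $s=x_0,\dots,x_d=t$ such that every $u\in L_d\setminus\{t\}$ is served by a vertex of the path.

*Proof.* Given such a BFS, put $x_i=a_i(t)$. For $u\in L_d\setminus\{t\}$, let $i$ be least with $a_i(u)\neq x_i$. Then $1\le i\le d$. Since $u<t$, (3) gives $a_i(u)<x_i$, so $a_i(u)\notin Q_i$. The parent of $a_i(u)$ is $a_{i-1}(u)=x_{i-1}$, which therefore serves $u$.

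Conversely, given the path, run BFS as follows. When scanning $x_{i-1}$, first append its undiscovered neighbors outside $Q_i$, then $x_i$, then the rest.

We claim that $x_i=\min Q_i$ for all $i$. Every vertex of $Q_i$ has its parent in $Q_{i-1}$. By induction $x_{i-1}=\min Q_{i-1}$, so no vertex of $Q_i$ is discovered before $x_{i-1}$ is scanned. The claim follows.

If $x_{i-1}$ serves $u$ through a neighbor $y\in A_i(u)\setminus Q_i$, then $a_i(u)\le y<x_i=a_i(t)$. By (3), $u<t$. ∎

Chordality makes this covering condition local. For $u\in L_d\setminus\{t\}$, let $j(u)$ be the least $j$ with $A_j(u)\not\subseteq Q_j$. Then $1\le j(u)\le d$.

**Lemma 11.** Let $x_0,\dots,x_d$ be a shortest $s$–$t$ path, and let $j=j(u)$. If some vertex of the path serves $u$, then $x_{j-1}$ or $x_j$ does.

*Proof.* Let $x_h$ serve $u$. By the definition of $j$ we have $h\geq j-1$, so assume $h\ge j+1$. Then $x_h\in A_h(u)$, and hence $x_{j+1}\in A_{j+1}(u)$.

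Choose $z\in A_j(u)\setminus Q_j$ and a neighbor $y\in A_{j+1}(u)$ of $z$. Since $z\notin Q_j$, it has no neighbor in $Q_{j+1}$. So $y\notin Q_{j+1}$ and $zx_{j+1}\notin E$.

The vertices $y$ and $x_{j+1}$ are adjacent. Otherwise they would be joined by an induced path with inner vertices in $L_0\cup\dots\cup L_j$. Both lie on shortest paths to $u$, so they would also be joined by an induced path with inner vertices in $L_{j+2}\cup\dots\cup L_d$. These two paths would form a chordless cycle.

Suppose $yx_j\notin E$. Close the path $z,y,x_{j+1},x_j$ by a shortest $x_j$–$z$ path whose inner vertices, if any, lie in $L_0\cup\dots\cup L_{j-1}$. This gives a chordless cycle of length at least four, a contradiction. So $yx_j\in E$, and $x_j$ serves $u$. ∎

**Algorithm.** For each $s$ such that $t$ lies in the last layer, form the digraph of all edges from $Q_{i-1}$ to $Q_i$, for $1\le i\le d$. For each $u\in L_d\setminus\{t\}$, delete every arc from $Q_{j(u)-1}$ to $Q_{j(u)}$ of which neither end serves $u$. Accept if a directed $s$–$t$ path remains for some $s$.

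Lemmas 10 and 11 prove correctness. Each pair $(s,u)$ costs $O(m)$ time. This completes the proof of Theorem 1.

## 6. LDFS

**Lemma 12.** Let $<$ be an LDFS ordering. Let $B,C$ be disjoint connected sets with $N(B)\cup N(C)<B\cup C$. Then $B<C$ or $C<B$. If $N(B)\ne N(C)$, then $B<C$ holds exactly when $\max(N(B)\triangle N(C))\in N(B)$.

*Proof.* Suppose $B$ has been started but not finished, and every vertex visited since $\min B$ lies in $B$. Some unvisited vertex of $B$ has a visited neighbor in $B$. Unvisited vertices outside $B$ have no neighbor in $B$, because $N(B)<B$. Their labels contain only vertices before $\min B$ and are therefore beaten. So $B$ is visited consecutively, and the same holds for $C$.

When the first vertex of $B\cup C$ is chosen, the labels of $\min B$ and $\min C$ are $N(B)$ and $N(C)$, by Lemma 2. The last assertion follows. ∎

If $N(B)$ and $N(C)$ are incomparable, the comparison may depend on choices made long before $B$ and $C$ become separate pieces. The next lemma lets us enforce it when those choices are made.

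A *fork* is an ordered pair $(B,C)$ of distinct components of $G-K_0$, for some maximal clique $K_0$, such that

- $N(B)$ and $N(C)$ are incomparable under inclusion, and
- some $(u,v)\in\mathcal P$ has $u\in B$ and $v\in C$.

Put $Z(B,C)=N(B)\triangle N(C)$. This is a nonempty clique.

**Lemma 13.** Let $<$ be an LDFS ordering respecting $\mathcal P$. Let $(B,C)$ be a fork and $Z=Z(B,C)$. If $Z<B\cup C$, then $\max Z\in N(B)$.

*Proof.* Let $r\in N(B)\cap N(C)$, and suppose $b=\min B<r$. Choose $y\in N(C)\setminus N(B)$. Then $y<b$, and $yr\in E$ because both vertices lie in $K_0$. Lemma 2, applied to $B\cup\{r\}$, gives $yb\in E$. This contradicts $y\notin N(B)$.

So $r<B$, and symmetrically $r<C$. Thus Lemma 12 applies. Since $<$ respects $\mathcal P$, we have $B<C$, and hence $\max Z\in N(B)$. ∎

In this section, declare a head order of $(D,K)$ admissible if the following hold.

**(D1)** If $(u,v)\in\mathcal P$, $u\in D$, and $v$ is in the head, then $u$ is in the head and precedes $v$.

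**(D2)** If $(u,v)\in\mathcal P$ has $u\in B$ and $v\in C$ for distinct children $B,C$, then $N(B)$ is not a proper subset of $N(C)$.

**(D3)** Those pairs $(B,C)$ in (D2) with $N(B)=N(C)$ form an acyclic digraph.

**(D4)** Let $(B,C)$ be a fork and $Z=Z(B,C)$. If $Z\subseteq K$, $Z\cap D\neq\emptyset$ and $B\cup C\subseteq D\setminus K$, then the last vertex of $Z\cap D$ lies in $N(B)$.

**Proposition 14.** Some LDFS ordering respects $\mathcal P$ if and only if there is an admissible plan.

*Proof.* Suppose an LDFS ordering respects $\mathcal P$, and take its plan from Lemma 5. Condition (D1) is immediate. By (P1), Lemma 12 applies to any two children of a used pair, which gives (D2) and (D3). In the situation of (D4), (P1) gives $Z<B\cup C$ and $\max Z=\max(Z\cap D)$. So Lemma 13 gives (D4).

Conversely, take an admissible plan. Let $\mathcal T$ be the union of the digraphs in (D3) over all used pairs. These digraphs have disjoint node sets consisting of used pieces. So Lemma 7 gives an LDFS ordering that follows the plan and has $\min B<\min C$ for all $(B,C)\in\mathcal T$.

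Let $(u,v)\in\mathcal P$, and let $D$ be the smallest used piece containing both vertices, with cap $K$. If either vertex is in the head, then $u<v$ by (D1) and (P1). Otherwise $u\in B$ and $v\in C$ for distinct children $B,C$. We show $B<C$ using Lemma 12.

If $N(B)=N(C)$, then $(B,C)\in\mathcal T$, so $B<C$. If $N(B)\supsetneq N(C)$, then $B<C$ directly. By (D2), the only remaining case is that $(B,C)$ is a fork.

Let $Z=Z(B,C)$ and $z=\max Z$. Since $z\in K$, (P1) shows that $z$ lies in the head of a used pair $(D',K')$, where $D'$ is $D$ or an ancestor of $D$. Hence $B\cup C\subseteq D'\setminus K'$. Since $Z$ is a clique with last vertex $z$, (P2) gives $Z\subseteq K'$. Condition (D4) at $(D',K')$ now gives $z\in N(B)$. So $B<C$. ∎

By Lemma 4 there are $O(n^2)$ forks. They can be listed in $O(n^4)$ time by trying every maximal clique and every pair in $\mathcal P$.

For fixed $(D,K)$, each condition either does not depend on the head order or requires the last vertex of a given set to lie in a given subset. Lemma 3 therefore finds an admissible head order, if there is one, in $O(n^3)$ time. The dynamic program takes $O(n^5)$ time in total. This completes the proof of Theorem 2.

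## 7. Hardness

We prove Theorem 3. Both problems are in NP, since a search ordering can be checked in polynomial time. We reduce from 3-SAT.

### 7.1 MNS

This reduction follows the pattern of those for polygraph acyclicity [12] and the Intermezzo problem [9].

**Graph.** Take a root $r$ and add the following vertices.

- For each literal $\ell$, add a *hub* adjacent to $r$, and a vertex $\ell$ adjacent only to that hub.
- For each occurrence $o$ of a literal in a clause, add a hub adjacent to $r$ and to four new vertices $a_o,a'_o,b_o,b'_o$. Add the edges $a_oa'_o$ and $b_ob'_o$.

Every block is an edge or a triangle, so the graph is chordal with clique number 3.

**Precedences.** Require $r$ first, then all hubs, then all other vertices. For an occurrence $o$ of $\ell$, let $o^+$ be the cyclically next occurrence in its clause. Require
$$\ell<a_o,\qquad b_o<\bar\ell,\qquad a'_o<b'_{o^+}.$$
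These precedences are acyclic.

**The possible orderings.** After $r$, MNS can visit the hubs in any order. After that, vertices at different hubs have incomparable labels. At an occurrence hub, once one of the four vertices is visited, its partner beats the other two until the partner is visited. There is no other restriction.

So an ordering that starts with $r$ and the hubs is an MNS ordering exactly when every occurrence $o$ is either

- *on*: $\{a_o,a'_o\}<\{b_o,b'_o\}$, or
- *off*: $\{b_o,b'_o\}<\{a_o,a'_o\}$.

**Soundness.** Given a solution, make $\ell$ true when $\ell<\bar\ell$. If an occurrence $o$ of $\ell$ is on, then $\ell<a_o<b_o<\bar\ell$, so $\ell$ is true. If all occurrences in a clause were off, the inequalities $b'_o<a'_o<b'_{o^+}$ would form a cycle. So every clause is satisfied.

**Completeness.** Given a satisfying assignment, declare an occurrence on exactly when its literal is true. The required inequalities among the six primed vertices of a clause orient a 6-cycle. This orientation is acyclic, because some occurrence in the clause is on. After $r$ and the hubs, list:

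1. the $b_o$ with $o$ off;
2. the true literals;
3. the $a_o$ with $o$ on;
4. all primed vertices, in a topological order;
5. the $b_o$ with $o$ on;
6. the false literals;
7. the $a_o$ with $o$ off.

This is an MNS ordering that respects all precedences. ∎

### 7.2 BFS

To *attach* a new vertex to a clique means to make it adjacent to exactly that clique. This preserves chordality and all existing distances.

**Graph.** Let the variables be $x_1,\dots,x_\nu$, and add a dummy variable $x_{\nu+1}$. Put $Q_0=\{s\}$ and $Q_j=\{x_j,\bar x_j\}$. Make $Q_{j-1}\cup Q_j$ a clique for $1\le j\le\nu+1$. This graph is chordal.

Each clause $c$, regarded as a set of literals, gets its own copy of the following vertices. For $1\le j\le\nu+1$, attach $z_j$ to $Q_{j-1}\cup Q_j$. For $1\le j\le\nu$, attach

- each of $w_j$ and $w'_j$ to $Q_j\cup\{z_j\}$;
- $p_j$ to $\{z_j,w'_j\}\cup(Q_j\cap c)$;
- $q_j$ to $Q_j\cup\{w_j\}$.

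In a BFS from $s$, the set $Q_j$ and the vertex $z_j$ lie in layer $j$. The vertices $w_j,w'_j,p_j,q_j$ lie in layer $j+1$.

**Precedences.** Require $s$ to be first. For distinct vertices $a,a',b$ in one layer with $aa'\in E$, we can express the condition $\min\{a,a'\}<b$ as follows. Attach a new vertex $\alpha$ to $\{a,a'\}$ and a new vertex $\beta$ to $\{b\}$, and require $\alpha<\beta$. By (2), this is equivalent to the condition. The new vertices are not parents of any vertex.

Write $e_j=\min Q_j$. Using this device where needed, require for each clause that
$$e_1<z_1,\qquad z_{\nu+1}<x_{\nu+1},\qquad z_{\nu+1}<\bar x_{\nu+1}, \tag{4}$$
and, for $1\le j\le\nu$,
$$\min\{w'_j,p_j\}<w_j,\qquad \min\{w_j,q_j\}<w'_j,\qquad e_{j+1}<q_j,\qquad w'_j<z_{j+1}. \tag{5}$$
The resulting precedence pairs are acyclic. The graph is chordal with clique number 5.

**Soundness.** Given a solution, make the literals $e_j$ true. Suppose a clause $c$ is not satisfied. We show by induction that its vertices satisfy $e_j<z_j$ for all $j$. For $j=\nu+1$ this contradicts (4).

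The case $j=1$ is part of (4). Assume $e_j<z_j$. Then $w_j$ has parent $e_j$. Since $e_j\notin c$, the vertex $p_j$ has a later parent, so $w_j<p_j$. The first condition of (5) forces $w'_j<w_j$. The second then forces $q_j<w'_j$. Hence $e_{j+1}<q_j<w'_j<z_{j+1}$.

**Completeness.** Take a satisfying assignment, extended arbitrarily to the dummy variable. Now let $e_j$ denote the true literal of $Q_j$. For each clause $c$, choose $h(c)\le\nu$ with $e_{h(c)}\in c$.

We build a BFS layer by layer so that $e_j$ is first in $Q_j$, and so that for each clause $c$ we have $z_j<e_j$ exactly when $j>h(c)$. In layer 1, put $e_1$ first.

Suppose layer $j\le\nu$ has been ordered. Both vertices of $Q_{j+1}$, and all copies of $q_j$ and $z_{j+1}$, have parent $e_j$. Put $e_{j+1}$ before the other literal and before every $q_j$. For each clause $c$, proceed as follows.

- If $j<h(c)$, then $w_j,w'_j$ have parent $e_j$. Arrange $e_{j+1}<q_j<w'_j<w_j<z_{j+1}$.
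- If $j=h(c)$, then $p_j,w_j,w'_j$ have parent $e_j$. Arrange $p_j<w_j<w'_j<z_{j+1}<e_{j+1}$.
- If $j>h(c)$, then $p_j,w_j,w'_j$ have parent $z_j$, so they precede all vertices with parent $e_j$. Again arrange $p_j<w_j<w'_j<z_{j+1}<e_{j+1}$.

The arrangements for different clauses share only $e_{j+1}$, so they are compatible. Order all remaining vertices with a common parent arbitrarily. Each case satisfies (5) and preserves the invariant, and the invariant gives (4). ∎

## References

1. J. Beisegel, E. Köhler, R. Scheffler, M. Strehler. Linear time LexDFS on chordal graphs. arXiv:2005.03523, 2020.
2. J. Beisegel, C. Denkert, E. Köhler, M. Krnc, N. Pivač, R. Scheffler, M. Strehler. On the end-vertex problem of graph searches. *Discrete Math. Theor. Comput. Sci.* 21(1), 2019.
3. A. Berry, R. Krueger, G. Simonet. Maximal label search algorithms to compute perfect and minimal elimination orderings. *SIAM J. Discrete Math.* 23(1):428–446, 2009.
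4. J. R. S. Blair, B. Peyton. An introduction to chordal graphs and clique trees. In *Graph Theory and Sparse Matrix Computation*, Springer, 1993.
5. Y. Cao, G. Rong, J. Wang, Z. Wang. Graph searches and their end vertices. ISAAC 2019; arXiv:1905.09505.
6. P. Charbit, M. Habib, A. Mamcarz. Influence of the tie-break rule on the end-vertex problem. *Discrete Math. Theor. Comput. Sci.* 16(2), 2014.
7. D. G. Corneil, E. Köhler, J.-M. Lanlignel. On end-vertices of Lexicographic Breadth First Searches. *Discrete Appl. Math.* 158(5):434–443, 2010.
8. D. G. Corneil, R. M. Krueger. A unified view of graph searching. *SIAM J. Discrete Math.* 22(4):1259–1276, 2008.
9. W. Guttmann, M. Maucher. Variations on an ordering theme with constraints. IFIP TCS 2006.
10. F. Krowiorz, R. Scheffler. Generalized graph search trees. arXiv:2609.08625, 2026.
11. R. H. Möhring, M. Skutella, F. Stork. Scheduling with AND/OR precedence constraints. *SIAM J. Comput.* 33(2):393–415, 2004.
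12. C. H. Papadimitriou. The serializability of concurrent database updates. *J. ACM* 26(4):631–653, 1979.
13. G. Rong, Y. Yang, W. Li. A polynomial-time algorithm for MCS partial search order on chordal graphs. MFCS 2023; arXiv:2212.04880.
14. D. J. Rose, R. E. Tarjan, G. S. Lueker. Algorithmic aspects of vertex elimination on graphs. *SIAM J. Comput.* 5(2):266–283, 1976.
15. R. Scheffler. The partial search order problem. *Electron. J. Combin.* 32(4), P4.5, 2025.
16. M. Wienöbst, M. Bannach, M. Liśkiewicz. Polynomial-time algorithms for counting and sampling Markov equivalent DAGs. AAAI 2021.
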